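\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Om}{\Omega}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title[Canonical semiconjugations]{On the existence and uniqueness of canonical semiconjugations for self-maps of complex manifolds}
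\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Poggi-Corradini characterized the classical semiconjugations of the disk as the ones that induce a bijection of grand orbits. For an arbitrary holomorphic self-map of an arbitrary complex manifold, we determine exactly when such a semiconjugation to an automorphism exists, and we show that it is determined by the order of the automorphism. For self-maps of the ball we also extend his metric characterization.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a complex manifold. By a {\sf self-map} of $X$ we mean any holomorphic map $\phi:X\to X$. Its iterates are denoted by $\phi_n$, with negative $n$ allowed when $\phi$ is an automorphism. Manifolds are connected, Hausdorff and second countable, and may reduce to a point. Submanifolds are embedded but need not be closed.

A {\sf solution} for $\phi$, with {\sf target} a complex manifold $Y$, is a pair $(\sigma,\tau)$ in which $\sigma:X\to Y$ is holomorphic, $\tau\in\Aut(Y)$, and
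\begin{equation}\label{eq:forward}
\sigma\circ\phi=\tau\circ\sigma.
\end{equation}
It is {\sf equivalent} to $(\beta\circ\sigma,\beta\circ\tau\circ\beta^{-1})$ for every biholomorphism $\beta:Y\to Y'$. Two points $x,y$ have the same {\sf grand orbit} if $\phi_i(x)=\phi_j(y)$ for some $i,j\geq0$. A solution induces a map $\Sigma:\cG(\phi)\to\cG(\tau)$ between the sets of grand orbits. Following \cite{PC05}, we call the solution {\sf canonical} if $\Sigma$ is a bijection.

\subsection{The disk}
Let $\rho$ denote the hyperbolic distance of the unit disk $\D$, and more generally the Kobayashi distance of a ball. The {\sf step} of $\phi$ at $z$ is $\lim_n\rho(\phi_n(z),\phi_{n+1}(z))$. For self-maps of $\D$ whose step never vanishes, Pommerenke \cite{Pom} obtained a solution $(g,\alpha)$ with target $\D$ as a limit of normalized iterates. Poggi-Corradini characterized it as follows.

\begin{theoremA}[Theorem 3.2 of \cite{PC05}]
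Let $\phi$ be a self-map of $\D$ of non-zero step. For a solution $(\sigma,\tau)$ with target $\D$ and $\tau$ not elliptic, the following are equivalent:
\begin{enumerate}
\item[(a)] $(\sigma,\tau)$ is equivalent to $(g,\alpha)$;
\item[(b)] $(\sigma,\tau)$ is canonical;
\item[(c)] once normalized, $\sigma$ has the univalence and covering properties of $g$ near the Denjoy--Wolff point;
\item[(d)] $\rho(\sigma(z),\sigma(w))=\rho(g(z),g(w))\neq0$ for one pair $z,w$.
\end{enumerate}
\end{theoremA}

The equivalence of (a), (b) and (c) is also proved in \cite{PC05} for parabolic maps of zero step, where the target is $\C$ and the classical solution is that of Baker and Pommerenke \cite{BP}. See \cite{CDP} for another form of (c). The elliptic case and backward orbits are proposed in \cite{PC05} for further study. The proofs there start from a known solution and then compare the conformal types of the orbit spaces, case by case.

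\subsection{Several variables}
Cowen \cite{Cow} constructed the classical solutions by means of a direct limit. Arosio and Bracci \cite{AB16} carried this out on any complex manifold, for self-maps that are univalent on an invariant domain which absorbs all orbits. They proved that the resulting solution is universal, and unique among the solutions which are univalent on such a domain and satisfy $Y=\bigcup_n\tau_{-n}(\sigma(X))$. This corresponds to (a)$\Leftrightarrow$(c). Without univalence the direct limit may have no natural complex structure, as is pointed out in \cite{Ar}. In the unit ball $\B^q\subset\C^q$, however, a quotient of it always does.

\begin{theoremB}[Arosio, Sections 2 and 3 of \cite{Ar}]
Every self-map $\phi$ of $\B^q$ has a solution $(\ell,\lambda)$ with target $\B^k$, $0\leq k\leq q$, such that
\begin{equation}\label{eq:ell}
\B^k=\bigcup_{n\geq0}\lambda_{-n}(\ell(\B^q)),\qquad
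\rho(\ell(z),\ell(w))=\lim_{n\to\infty}\rho(\phi_n(z),\phi_n(w)).
\end{equation}
If $(\sigma,\tau)$ is a solution with Kobayashi hyperbolic target, then $\sigma=F\circ\ell$ for a holomorphic map $F$ with $F\circ\lambda=\tau\circ F$.
\end{theoremB}

\subsection{Existence and uniqueness questions}
Condition (b) is purely set-theoretic and makes sense for every self-map of every manifold.

\begin{question}\label{q:exist}
Which self-maps have a canonical solution?
\end{question}

\begin{question}\label{q:uniq}
Does (b) still determine the solution, and force univalence and covering properties, when no classical solution is available for comparison?
\end{question}

Section \ref{sec:main} answers both questions completely. Nothing is assumed about injectivity, rank, fixed points or hyperbolicity, and the dimensions of $X$ and $Y$ are arbitrary. The answer to Question \ref{q:exist} involves the closedness of an orbit relation. In one variable, the related distinction between discrete and indiscrete grand orbit relations goes back to McMullen and Sullivan \cite{MS}; see also \cite{EFGP}. We then extend (d) to the ball, where one pair of points often suffices in spite of the dimension. The elliptic case and backward orbits are obtained as corollaries.

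\section{Properties of the iterates}\label{sec:prop}

\subsection{Analytic sets}
Besides Remmert's proper mapping theorem and the maximum principle on analytic sets, we use the following standard facts; see \cite{Ch}.
\begin{itemize}
\item[(F1)] The irreducible components of an analytic set form a locally finite family. By Baire's theorem, an irreducible analytic set which is covered by countably many analytic sets lies in one of them.
\item[(F2)] If $f:M\to N$ and $f':M'\to N$ are holomorphic and the three manifolds have dimension $d$, then every irreducible component of $\{(p,p'):f(p)=f'(p')\}$ has dimension at least $d$.
\item[(F3)] The points that are isolated in their fiber under a holomorphic map form an open set. If source and target have the same dimension, then near such a point the map is a finite branched covering, hence open. An injective map between such manifolds is biholomorphic onto an open set.
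\end{itemize}

\subsection{Small orbits and regular points}
Put
\[
R_n=\{(x,y)\in X\times X:\phi_n(x)=\phi_n(y)\},\qquad R=\bigcup_{n\geq0}R_n.
\]
The analytic sets $R_n$ increase, and $R$ is an equivalence relation, the {\sf small orbit relation}. The generic (that is, maximal) rank of $\phi_n$ does not increase with $n$. Throughout the paper $r$ denotes its eventual value, and $a$ is an integer such that $\phi_a$ has generic rank $r$.

\begin{definition}
A point $x$ is {\sf regular} if $d_x\phi_n$ has rank at least $r$ for all $n$.
\end{definition}

When $r=\dim X$, this says that the forward orbit of $x$ avoids the critical set.

\begin{lemma}\label{lem:trans}
Let $x$ be regular. Then $\phi_a$ maps a neighborhood of $x$ into an $r$-dimensional submanifold. Moreover, there are an $r$-dimensional submanifold $M\ni x$ and a holomorphic map $\pi$ from a neighborhood of $x$ to $M$ such that $\pi(x)=x$, $\phi_a\circ\pi=\phi_a$, and every $\phi_n|_M$ is an immersion at $x$.
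\end{lemma}

\begin{proof}
Near $x$ the map $\phi_a$ has constant rank $r$, so in suitable coordinates centered at $x$ and $\phi_a(x)$ it is $(u,v)\mapsto(u,0)$, $u\in\C^r$. Take $M=\{v=0\}$ and $\pi(u,v)=(u,0)$. The kernels of $d_x\phi_n$ increase with $n$ and have codimension at least $r$. Hence they all lie in $\ker d_x\phi_a$.
\end{proof}

We call $M$, or any smaller neighborhood of $x$ in $M$, a {\sf transversal} at $x$. Each $\phi_n|_M$ is injective near $x$, but on a neighborhood that may depend on $n$.

\begin{lemma}\label{lem:dim}
Suppose that every forward orbit contains a regular point. If $\phi_i(p)=\phi_j(p')$, then for some $l$ the maps $\phi_{i+l}$ and $\phi_{j+l}$ send neighborhoods of $p$ and $p'$, respectively, into one $r$-dimensional submanifold. Consequently, if $M,M'$ are $r$-dimensional submanifolds, then each point of $R\cap(M\times M')$ lies on an irreducible component of dimension at least $r$ of some $R_n\cap(M\times M')$.
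\end{lemma}

\begin{proof}
Follow the orbit of $\phi_i(p)$ to a regular point and apply Lemma \ref{lem:trans}. The second assertion then follows from (F2).
\end{proof}

\section{Main results}\label{sec:main}

In the first three theorems $\phi$ is any self-map of any complex manifold $X$. We begin with Question \ref{q:exist}.

\begin{theorem}\label{thm:exist}
The following are equivalent:
\begin{enumerate}
\item[(1)] there is a solution for which $\Sigma$ is one-to-one;
\item[(2)] there is a canonical solution;
\item[(3)] $R$ is closed in $X\times X$, and every forward orbit contains a regular point.
\end{enumerate}
If $\phi$ has discrete fibers, the second half of {\rm(3)} follows from the first.

When these conditions hold, there is a canonical solution $(g,\alpha)$, with target $\Om$ of dimension $r$, such that
\begin{equation}\label{eq:limit}
R=\{(x,y):g(x)=g(y)\},\qquad \Om=\bigcup_{n\geq0}\alpha_{-n}(g(X)).
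\end{equation}
For every solution $(\sigma,\tau)$ there is a unique holomorphic map $F$ with
\begin{equation}\label{eq:factor}
\sigma=F\circ g,\qquad F\circ\alpha=\tau\circ F.
\end{equation}
\end{theorem}

The last property determines $(g,\alpha)$ up to equivalence, and we call it the {\sf limit solution}. The limit solution of an automorphism $\phi$ is $(\Id,\phi)$. The next two theorems answer Question \ref{q:uniq}.

\begin{theorem}\label{thm:uniq}
Let $(\sigma,\tau)$ be a solution with target $Y$. Assume either that $\tau$ has infinite order, or that $Y$ is simply connected and the iterates of $\phi$ are pairwise distinct. Then the following are equivalent:
\begin{enumerate}
\item[(a)] the limit solution exists and $(\sigma,\tau)$ is equivalent to it;
\item[(b)] $(\sigma,\tau)$ is canonical;
\item[(c)] for every compact $K\subset X$ and every open $W\Subset Y$ containing $\sigma(K)$, there are $n\geq0$ and a holomorphic map $s:W\to X$ with
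\[
\sigma\circ s=\tau_n\ \text{ on }W,\qquad s\circ\sigma=\phi_n\ \text{ on }K.
\]
\end{enumerate}
\end{theorem}

Condition (c) expresses both univalence and covering: it implies that $\sigma$ is injective on $\phi_n(K)$ and that $\sigma(X)\supset\tau_n(W)$. A global form is given in Proposition \ref{prop:global}. We can also remove the assumption of Theorem \ref{thm:uniq}, and even equation (\ref{eq:forward}) need not be assumed.

\begin{theorem}\label{thm:class}
Let $\sigma:X\to Y$ be holomorphic and let $\Gamma$ be a countable subgroup of $\Aut(Y)$. Suppose that $\sigma$ maps grand orbits into $\Gamma$-orbits and induces a bijection $\cG(\phi)\to Y/\Gamma$. Then $\Gamma$ is cyclic, with a generator $\tau$ that satisfies {\rm(\ref{eq:forward})}. The limit solution exists, the group
\[
H=\{\alpha_j:j\in\Z,\ \tau_j=\Id\}
\]
acts properly discontinuously on $\Om$, and the map $F$ in {\rm(\ref{eq:factor})} is an open surjection whose fibers are the $H$-orbits.

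In particular, two canonical solutions for $\phi$ are equivalent if and only if their automorphisms have the same order.
\end{theorem}

\begin{remark}\label{rem:examples}
Neither half of (3) can be dropped. For $z\mapsto z^2$ on $\D\setminus\{0\}$ all points are regular and $R$ is not closed. For $(z,w)\mapsto(z,zw)$ on $\B^2$ the relation $R=R_1$ is closed, and the origin is a fixed point which is not regular.

Automorphisms of finite order do give further canonical solutions. If $\alpha$ generates an infinite properly discontinuous group, then $g$ followed by the projection onto $\Om/\langle\alpha_N\rangle$ is canonical for every $N\geq1$. Another example is $\phi(z)=-z$, $\sigma(z)=z^2$, $\tau=\Id$ on $\D$. So, for $\tau$ of finite order, both requirements in Theorem \ref{thm:uniq} are needed.
\end{remark}

\begin{corollary}\label{cor:disk}
Let $\phi$ be a self-map of $\D$ which is neither constant nor an automorphism, and allow targets of any dimension. If $\phi$ has a superattracting fixed point, there is no canonical solution. If it has a fixed point with non-zero multiplier, the Koenigs function is the only one up to equivalence. If it has no fixed point, the canonical solutions are, up to equivalence, the classical solution and its quotients in Remark {\rm\ref{rem:examples}}.
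\end{corollary}

Now let $\phi$ be a self-map of $\B^q$, with $\ell$, $\lambda$ and $k$ as in Theorem B.

\begin{theorem}\label{thm:ballexist}
There is a canonical solution with Kobayashi hyperbolic target if and only if $k=r$. In that case $(\ell,\lambda)$ is the limit solution.
\end{theorem}

For $k=q$, the univalence of $\ell$ on Kobayashi balls far along an orbit is due to Arosio and Bracci \cite[Proposition 2.28]{AB17}.

To cover the case $k<r$ as well, put $z$ and $w$ in the same {\sf asymptotic class} if $\rho(\phi_{n+i}(z),\phi_{n+j}(w))\to0$ for some $i,j\geq0$. When $k=r$ these classes are the grand orbits, by (\ref{eq:ell}) and Theorem \ref{thm:ballexist}. A {\sf slice} is a non-empty intersection of $\B^k$ with a complex affine subspace. We call a slice $P$ {\sf generating} if $P\cap\lambda(P)\neq\emptyset$ and no proper $\lambda$-invariant slice contains $P$. By Theorem B, every solution whose target is a ball satisfies
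\begin{equation}\label{eq:max}
\rho(\sigma(z),\sigma(w))\leq\rho(\ell(z),\ell(w)).
\end{equation}

\begin{theorem}\label{thm:ball}
Suppose that $\lambda$ has infinite order, as it does whenever the step of $\phi$ never vanishes. For a solution $(\sigma,\tau)$ with target $\B^m$, the following are equivalent:
\begin{enumerate}
\item[(a)] $(\sigma,\tau)$ is equivalent to $(\ell,\lambda)$;
\item[(b)] $\sigma$ induces a bijection from the asymptotic classes onto $\cG(\tau)$;
\item[(d)] $m=k$, and there are a set $E\subset\B^q$ and a point $z\in E$ such that $\ell(E)$ spans a generating slice and equality holds in {\rm(\ref{eq:max})} for all $w\in E$.
\end{enumerate}
\end{theorem}

For $q=k=m=1$, the last condition is (d) of Theorem A. In general, represent $\lambda$ by a matrix $\Lambda\in U(k,1)$ and let $\mu$ be the largest dimension of an eigenspace of $\Lambda$.

\begin{corollary}\label{cor:pairs}
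Suppose that $\lambda$ has infinite order. For $(z_1,\dots,z_\mu)$ outside a proper analytic subset of $(\B^q)^\mu$, a solution with target $\B^k$ is equivalent to $(\ell,\lambda)$ as soon as equality holds in {\rm(\ref{eq:max})} for the $\mu$ pairs
\[
(z_1,\phi(z_1)),\ (z_1,z_2),\ \dots,\ (z_1,z_\mu).
\]
No family of pairs taken from fewer than $\mu$ grand orbits has this property.
\end{corollary}

Thus, if $\Lambda$ has distinct eigenvalues, it is enough in any dimension that $\sigma$ preserve the step at one generic point.

\section{The limit solution}\label{sec:limit}

This section contains the proof of Theorem \ref{thm:exist}. If $r=0$, then $\phi_a$ and all solutions are constant, $R=X\times X$, every point is regular, and we take $\Om$ to be a point. So we assume $r\geq1$.

\subsection{Necessary conditions}

\begin{proposition}\label{prop:nec}
Let $(\sigma,\tau)$ be a solution such that each fiber of $\sigma$ lies in a single grand orbit. Then $\sigma$ has generic rank $r$, every forward orbit contains a regular point, and $R$ is closed.
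\end{proposition}

\begin{proof}
Let $m$ be the generic rank of $\sigma$. Since $\sigma=\tau_{-n}\circ\sigma\circ\phi_n$, we have $m\leq r$, and $\sigma(x)=\sigma(y)$ for all $(x,y)\in R$. Choose a coordinate polydisk $U$ on which $\sigma$ has the form $(u,v)\mapsto(u,0)$, $u\in\C^m$. The connected manifold $\{(x,y)\in U\times U:\sigma(x)=\sigma(y)\}$ is covered by the sets $\{\phi_i(x)=\phi_j(y)\}$, so by (F1) it lies in one of them. Then $\phi_i$ does not depend on $v$, and $r\leq m$.

Let $\nu(x)<\infty$ be the least order of vanishing at $x$ of the $r\times r$ minors of $d\sigma$, and let $\nu_n(x)$ be the same quantity for $d\phi_n$. These do not depend on coordinates. Apply the Cauchy--Binet formula to $\tau_n\circ\sigma=\sigma\circ\phi_n$. Since $\tau_n$ is biholomorphic, and composition with $\phi_n$ does not lower orders of vanishing, we get
\[
\nu(x)\geq\nu(\phi_n(x))+\nu_n(x).
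\]
On a given forward orbit choose $x$ with $\nu(x)$ minimal. Then $\nu_n(x)=0$ for all $n$, so $x$ is regular.

Finally, suppose $(x_i,y_i)\in R$ and $(x_i,y_i)\to(x,y)$. Images of regular points are regular, so after applying an iterate we may assume that $x$ and $y$ are regular. Take transversals $M,M'$ at these points. Using the maps $\pi$ of Lemma \ref{lem:trans}, we may also assume that $(x_i,y_i)\in M\times M'$.

The point $y$ is isolated in its fiber under $\sigma|_{M'}$. Indeed, an irreducible component of this fiber through $y$ lies in the grand orbit of $y$. By (F1) some $\phi_n$ is constant on it, while $\phi_n|_{M'}$ is injective near $y$. By (F3) we may therefore shrink $M'$ so that $\sigma|_{M'}$ has discrete fibers. Then
\[
S=\{(p,p')\in M\times M':\sigma(p)=\sigma(p')\}
\]
projects to $M$ with discrete fibers, so $\dim S\leq r$. By Lemma \ref{lem:dim}, $(x_i,y_i)$ lies on an irreducible analytic subset $Z_i$ of $M\times M'$ with $Z_i\subset R$ and $\dim Z_i\geq r$. As $Z_i\subset S$, it is an irreducible component of $S$. By local finiteness one component occurs for infinitely many $i$. It contains $(x,y)$, so $(x,y)\in R$.
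\end{proof}

\subsection{Closed orbit relations}
The main step towards the converse is to find one neighborhood in a transversal on which all the iterates are injective.

\begin{proposition}\label{prop:sheet}
Assume {\rm(3)} of Theorem {\rm\ref{thm:exist}}. Every regular point $x$ has a transversal on which all the $\phi_n$ are injective.
\end{proposition}

\begin{proof}
Identify a transversal $M$ with a ball in $\C^r$ centered at $x$, and put
\[
A_n=\{p\in M:\phi_n(p)=\phi_n(x)\},\qquad A=\bigcup_nA_n.
\]
The set $A$ is closed in $M$, and $x$ is isolated in each $A_n$. Let $C_n$ be the union of the irreducible components of $A_n$ of positive dimension, and let $C=\bigcup_nC_n$. Then $x\notin C$ and $A\setminus C$ is countable.

{\em Step 1: $x$ is not in the closure of $C$.}
Choose a ball $B\Subset M$ centered at $x$ whose boundary misses $A\setminus C$. By Cartan's Theorem A there are holomorphic functions $f_n$ on $M$ which vanish on $C_n$ but not at $x$. Scale them so that $|f_n|\leq1$ on $\overline B$, and choose $c_n>0$ with $\prod_n|f_n(x)|^{c_n}>1/2$. The continuous plurisubharmonic functions
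\[
u_j=\prod_{n\leq j}|f_n|^{c_n}
\]
decrease pointwise to $0$ on the compact set $A\cap\partial B\subset C$. By Dini's theorem, some $u_j$ is less than $1/2$ on that set. The maximum principle on each $C_n$ gives $u_j<1/2$ on $C\cap B$. Since $u_j>1/2$ near $x$, the claim follows.

{\em Step 2: $x$ is isolated in $A$.}
By Step 1, the part of $A$ in some open neighborhood of $x$ is countable. It is also locally compact, so by Baire's theorem it has an isolated point $p$. By Lemma \ref{lem:dim} there is $n$ such that $\phi_n(p)=\phi_n(x)$ and $\phi_n$ maps neighborhoods of $p$ and $x$ into one $r$-dimensional submanifold $N$. Let $O\subset M$ be a small neighborhood of $p$ with $O\cap A=\{p\}$. By (F3), $\phi_n(O)$ is a neighborhood of $\phi_n(x)$ in $N$. Thus, if $x'\in A$ is close to $x$, then $\phi_n(x')=\phi_n(p')$ for some $p'\in O$. Necessarily $p'\in A$, so $p'=p$ and $x'\in A_n$. As $x$ is isolated in $A_n$, we get $x'=x$.

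{\em Step 3.}
Choose a ball $B_1\Subset M$ centered at $x$ with $A\cap\overline{B_1}=\{x\}$. Since $R$ is closed, there is a smaller concentric ball $B_2$ such that
\begin{equation}\label{eq:proper}
R\cap(B_2\times\partial B_1)=\emptyset.
\end{equation}
Let $(p,p')\in R\cap(B_2\times B_2)$. By Lemma \ref{lem:dim}, this point lies on an irreducible component $Z$ of some $R_n\cap(B_2\times B_1)$ with $\dim Z\geq r$. The projection $Z\to B_2$ is proper by (\ref{eq:proper}). Its fibers are compact analytic subsets of a ball, hence finite. By Remmert's theorem it is onto. So $Z$ contains a point $(x,x')$, and $x'=x$ by the choice of $B_1$. Near $(x,x)$ the set $R_n\cap(M\times M)$ is the diagonal. Being irreducible, $Z$ lies in the diagonal, and $p=p'$. Thus $B_2$ is the required transversal.
\end{proof}

\begin{proposition}\label{prop:discrete}
If $\phi$ has discrete fibers and $R$ is closed, then every forward orbit contains a regular point.
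\end{proposition}

\begin{proof}
Here $r=\dim X$, all iterates have discrete fibers, and each $R$-class is closed and countable. The argument of Step 2, with $M=N=X$, shows that each class is discrete. Given $x$, we can thus choose coordinate balls $B_2\subset B_1\Subset X$ around $x$ for which (\ref{eq:proper}) holds.

By (F2) and properness, $R_n\cap(B_2\times B_1)$ has pure dimension $r$ and is a finite branched covering of $B_2$, say with $D_n$ sheets. Its fibers have at most $D_n$ points, and exactly $D_n$ off a proper analytic subset of $B_2$. Choose $p\in B_2$ outside all these countably many subsets. The class of $p$ has only finitely many points in $B_1$, so the $D_n$ are bounded.

Let $d_n$ be the local degree of $\phi_n$ at $x$. Some fiber of $\phi_n$ has at least $d_n$ points in $B_2$, so $d_n\leq D_n$. Local degrees multiply under composition and are at least $2$ at critical points. Hence $\phi_n(x)$ is critical for only finitely many $n$.
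\end{proof}

\subsection{The complex structure}
We can now put charts on the direct limit, as is done under a univalence assumption in \cite{Cow} and \cite{AB16}.

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Clearly (2) implies (1), and (1) implies (3) by Proposition \ref{prop:nec}. The assertion about discrete fibers is Proposition \ref{prop:discrete}. Assume (3).

Let $\Om$ be the quotient of $X\times\N$ in which $(x,n)$ and $(y,j)$ are identified when $\phi_{l-n}(x)=\phi_{l-j}(y)$ for some $l\geq n,j$. Write $g_n(x)$ for the class of $(x,n)$, and $g=g_0$. Then $g_{n+1}\circ\phi=g_n$. The rule $\alpha\circ g_n=g_n\circ\phi$ defines a bijection $\alpha$ of $\Om$ with $g_n=\alpha_{-n}\circ g$, and (\ref{eq:limit}) holds. Give $\Om$ the finest topology for which all the $g_n$ are continuous.

Call an $r$-dimensional submanifold $M\subset X$ a {\sf sheet} if $g$ is injective on it. We claim that, for a sheet $M$ and any $n,j$, the set $g_j^{-1}(g_n(M))$ is open and the map
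\begin{equation}\label{eq:chart}
(g_n|_M)^{-1}\circ g_j
\end{equation}
is holomorphic on it. Suppose $g_j(y)=g_n(p)$ with $p\in M$. By Lemma \ref{lem:dim} there is $l$ such that $\phi_{l-j}(y)=\phi_{l-n}(p)$ and these two iterates send neighborhoods of $y$ and $p$ into one $r$-dimensional submanifold $N$. Since $\phi_{l-n}$ is injective on $M$, it maps a neighborhood of $p$ in $M$ biholomorphically onto an open subset of $N$. So near $y$ the map (\ref{eq:chart}) is defined and equals $(\phi_{l-n}|_M)^{-1}\circ\phi_{l-j}$. This proves the claim.

It follows that the maps $g_n|_M$ are homeomorphisms onto open subsets of $\Om$ and that their inverses are compatible charts. These charts cover $\Om$, by (3) and Proposition \ref{prop:sheet}. In them every $g_j$ is holomorphic. Also $\alpha$ is biholomorphic, because $\alpha^{-1}\circ g_n|_M=g_{n+1}|_M$.

Two distinct points of $\Om$ can be written $g_n(x)$, $g_n(y)$ with $x,y$ regular and $(x,y)\notin R$. As $R$ is closed, there are sheets $M\ni x$ and $M'\ni y$ with $R\cap(M\times M')=\emptyset$, and then $g_n(M)\cap g_n(M')=\emptyset$. So $\Om$ is Hausdorff. It is the increasing union of the connected, $\sigma$-compact sets $g_n(X)$, so it is connected and second countable.

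Thus $(g,\alpha)$ is a solution, and it is canonical by (\ref{eq:limit}). For any solution $(\sigma,\tau)$, the conditions (\ref{eq:factor}) amount to $F\circ g_n=\tau_{-n}\circ\sigma$ for all $n$. By (\ref{eq:forward}) this defines $F$ unambiguously, and $F$ is holomorphic in each chart.
\end{proof}

\section{Canonical semiconjugations on arbitrary manifolds}\label{sec:canon}

\begin{proof}[Proof of Theorem \ref{thm:class}]
The analytic sets $\{\sigma\circ\phi=\gamma\circ\sigma\}$, $\gamma\in\Gamma$, cover $X$. By (F1), some $\tau\in\Gamma$ satisfies (\ref{eq:forward}). The solution $(\sigma,\tau)$ is one-to-one on grand orbits, so Theorem \ref{thm:exist} provides $(g,\alpha)$ and $F$. By the hypothesis and (\ref{eq:limit}), two points of $\Om$ whose images lie in one $\Gamma$-orbit lie in one $\alpha$-orbit. In particular the fibers of $F$ are countable analytic sets, hence discrete, and $r\leq\dim Y$. Countably many translates $\gamma(F(\Om))$ cover $Y$, so $\dim Y\leq r$. By (F3), $F$ is open.

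For $\gamma\in\Gamma$ consider
\[
S_\gamma=\{(\omega,\omega')\in\Om\times\Om:F(\omega')=\gamma(F(\omega))\}.
\]
An irreducible component of $S_\gamma$ has dimension at least $r$ by (F2), and lies in the graph of some $\alpha_j$ by (F1). It is therefore the whole graph. Then $\gamma\circ F=F\circ\alpha_j=\tau_j\circ F$, and $\gamma=\tau_j$ because $F$ is open.

Thus $\gamma(F(\Om))$ is disjoint from $F(\Om)$ unless $\gamma$ is a power of $\tau$, in which case the two sets coincide. These open sets cover the connected manifold $Y$. Hence $F$ is onto and $\tau$ generates $\Gamma$. Taking $\gamma=\Id$, we see that the irreducible components of $S_{\Id}$ are exactly the graphs of the elements of $H$. So the fibers of $F$ are the $H$-orbits. These graphs form a locally finite family, which means that $H$ acts properly discontinuously.

Finally, $H$ depends only on the order of $\tau$. If $(\sigma',\tau')$ is another canonical solution with the same order, then the corresponding open surjection $F'$ has the same fibers as $F$. So $F'=\beta\circ F$ for a homeomorphism $\beta$. Since $F$ is locally a finite branched covering, $\beta$ is holomorphic by Riemann's extension theorem, hence biholomorphic. By (\ref{eq:factor}) it is an equivalence. The converse is clear.
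\end{proof}

When the limit solution exists, $R$ is analytic by (\ref{eq:limit}). Then (F1) shows that
\begin{equation}\label{eq:compact}
\text{every compact subset of $R$ lies in some $R_n$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:uniq}]
Assume (b), and apply Theorem \ref{thm:class} with $\Gamma=\langle\tau\rangle$. If $\tau$ has infinite order, then $H$ is trivial and $F$ is biholomorphic, which is (a). We show that $\tau$ must have infinite order under the other assumption as well. If $\alpha_d=\Id$ with $d\geq1$, then the sets $\{\phi_{n+d}=\phi_n\}$ cover $X$, and two iterates coincide by (F1). So $\alpha$ has infinite order. If $\tau$ had finite order, $H$ would be infinite cyclic. Having finite stabilizers, it would act freely, and $Y\cong\Om/H$ would not be simply connected.

To prove (a)$\Rightarrow$(c), take $(\sigma,\tau)=(g,\alpha)$. Cover $\overline W$ by finitely many open sets $W_i\Subset g_{n_i}(M_i)$, with $M_i$ sheets. For $n=\max n_i$ put
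\[
s_i=\phi_{n-n_i}\circ(g_{n_i}|_{M_i})^{-1},\qquad\text{so that}\qquad g\circ s_i=\alpha_n.
\]
The pairs $(s_i(\omega),s_j(\omega))$ with $\omega\in\overline{W_i}\cap\overline{W_j}$, together with the pairs $(s_i(g(x)),\phi_n(x))$ with $x\in K\cap g^{-1}(\overline{W_i})$, form a compact subset of $R$. By (\ref{eq:compact}) they lie in some $R_l$. The maps $\phi_l\circ s_i$ then glue to a map $s$ which satisfies (c) with $n+l$ in place of $n$.

Assume (c). Taking $K=\{x,y\}$ shows that $\sigma(x)=\sigma(y)$ implies $(x,y)\in R$. By (\ref{eq:forward}), $\Sigma$ is then one-to-one. The identity $\sigma\circ s=\tau_n$ shows that it is onto.
\end{proof}

The local inverses in (c) can often be assembled into an analogue of Cowen's fundamental set, even when $r<\dim X$.

\begin{proposition}\label{prop:global}
Suppose that the limit solution exists and that $\alpha$ generates an infinite properly discontinuous group. Then there are an open set $V\subset\Om$ with $\alpha(V)\subset V$ and a holomorphic map $s:V\to X$ with $g\circ s=\Id$ and $\phi\circ s=s\circ\alpha$, such that every $\alpha$-orbit enters $V$ and every $\phi$-orbit enters $s(V)$.
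\end{proposition}

\begin{proof}
By lifting a fine locally finite cover of $\Om/\langle\alpha\rangle$, we get open sets $W_i\Subset g_{n_i}(M_i)$ whose translates $\alpha_n(W_i)$, $n\in\Z$, form a locally finite cover of $\Om$. For $n\geq n_i$, define on $\alpha_n(\overline{W_i})$ the map
\[
s_{i,n}=\phi_{n-n_i}\circ(g_{n_i}|_{M_i})^{-1}\circ\alpha_{-n}.
\]
Then $g\circ s_{i,n}=\Id$ and $\phi\circ s_{i,n}=s_{i,n+1}\circ\alpha$. For fixed $i$, only finitely many sets $\alpha_d(\overline{W_j})$ meet $\overline{W_i}$. By (\ref{eq:compact}) there is $N_i$ such that, for all these $(j,d)$ and all $n\geq N_i$, the maps $s_{i,n}$ and $s_{j,n+d}$ are defined and agree on their common domain. So they glue to a map $s$ on $V=\bigcup_i\bigcup_{n\geq N_i}\alpha_n(W_i)$, a set which every $\alpha$-orbit enters. If $g(x)\in V$, then $(x,s(g(x)))\in R$, so $\phi_l(x)\in s(V)$ for large $l$.
\end{proof}

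\begin{proof}[Proof of Corollary \ref{cor:disk}]
Here $r=1$, so a superattracting fixed point violates (3). The Koenigs function, with $\tau(z)=cz$ on $\C$ and $0<|c|<1$, is canonical: it maps a neighborhood of the fixed point univalently onto a neighborhood of $0$, and these neighborhoods absorb all orbits of $\phi$ and of $\tau$. In the absence of fixed points the classical solutions are canonical by Propositions 2.6 and 7.4 of \cite{PC05}. In all cases the automorphism has infinite order, so these are the limit solutions by Theorem \ref{thm:uniq}. Now apply Theorem \ref{thm:class}. No non-trivial power of $z\mapsto cz$ generates a properly discontinuous group on $\C$, whereas non-elliptic automorphisms of $\D$ and non-trivial translations of $\C$ do.
\end{proof}

\section{Self-maps of the ball}\label{sec:ball}

By (\ref{eq:ell}) and Sard's theorem, $\ell$ has generic rank $k$. In particular $\ell(\B^q)$ has interior points.

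\subsection{Existence}
The rescaling in the next proof is of the kind used in \cite{Pom} and \cite{Ar}.

\begin{proof}[Proof of Theorem \ref{thm:ballexist}]
A canonical solution with hyperbolic target factors through $\ell$. So, if one exists, each fiber of $\ell$ lies in a grand orbit, and $k=r$ by Proposition \ref{prop:nec}.

Conversely, let $k=r$ and suppose $\ell(z)=\ell(w)$. We show that $(z,w)\in R$. We may assume that $k\geq1$ and $\ell(z)=0$. Choose $\gamma_n\in\Aut(\B^q)$ with $\gamma_n(0)=\phi_n(z)$. The maps $G_n=\lambda_{-n}\circ\ell\circ\gamma_n$ send $0$ to $0$. From now on let $n$ run through a subsequence along which they converge to some $G:\B^q\to\B^k$.

Any $\zeta\in\B^k$ has the form $\lambda_{-j}(\ell(v))$. The points $p_n=\gamma_n^{-1}(\phi_{n-j}(v))$ satisfy $G_n(p_n)=\zeta$, and $\rho(0,p_n)\to\rho(0,\zeta)$ by (\ref{eq:ell}). Hence $\zeta=G(p)$ for some $p$ with $|p|=|\zeta|$. Letting $\zeta\to0$ along rays, we see that $d_0G$ is onto.

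Choose a linear map $L:\C^q\to\C^{q-k}$ such that $(G,L)$ is biholomorphic near $0$. For large $n$, the map $(G_n,L)$ is injective on a fixed neighborhood $U$ of $0$, and its image contains a fixed polydisk $\Delta$ centered at $0$. The points $w_n=\gamma_n^{-1}(\phi_n(w))$ tend to $0$ by (\ref{eq:ell}), and $G_n(w_n)=0$. So for large $n$ both $0$ and $w_n$ lie in the connected manifold
\[
D=\{p\in U:G_n(p)=0,\ (0,L(p))\in\Delta\}.
\]
Now $G_n=\lambda_{-n-a}\circ\ell\circ(\phi_a\circ\gamma_n)$ has rank $r$ on $U$, while $\phi_a\circ\gamma_n$ has rank at most $r$. Their differentials therefore have the same kernels, and $\phi_a\circ\gamma_n$ is constant on $D$. Thus $\phi_{n+a}(z)=\phi_{n+a}(w)$.

So $(\ell,\lambda)$ satisfies (\ref{eq:limit}). It is therefore canonical, and the map $F$ with $\ell=F\circ g$ is bijective, hence biholomorphic.
\end{proof}

Canonical solutions with other targets exist under a mild condition on the invariant Jacobian
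\[
J(z)=|\det d_z\phi|\left(\frac{1-|z|^2}{1-|\phi(z)|^2}\right)^{(q+1)/2}.
\]

\begin{proposition}
If $\liminf_nJ(\phi_n(z))>0$ for every $z\in\B^q$, then $\phi$ has a canonical solution.
\end{proposition}

\begin{proof}
Every forward orbit clearly contains a regular point. Suppose $(x_i,y_i)\in R$ tends to $(x,y)$. Then $\ell(x)=\ell(y)$, so $\rho(\phi_n(x),\phi_n(y))\to0$. For $\delta>0$, the self-maps $f$ with $f(0)=0$ and $|\det d_0f|\geq\delta$ form a compact family, so they are injective on a common neighborhood of $0$. Hence there are $\varepsilon>0$ and $N$ such that, for $n\geq N$, the map $\phi$ is injective on the open $\rho$-ball $U_n$ of radius $\varepsilon$ about $\phi_n(x)$, and $\phi_N(y)\in U_N$. Since $\phi(U_n)\subset U_{n+1}$, all iterates are injective on $U_N$. Thus $(x_i,y_i)\in R_N$ for large $i$, and $(x,y)\in R_N$. So $R$ is closed and Theorem \ref{thm:exist} applies.
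\end{proof}

\subsection{Equality of hyperbolic distances}
We need the equality case of the Schwarz lemma in the following standard form; compare \cite[Chapter 8]{Ru}. Recall that automorphisms of the ball send slices to slices.

\begin{lemma}\label{lem:schwarz}
Let $F:\B^k\to\B^m$ be holomorphic. The sets
\[
I(p)=\{\zeta:\rho(F(p),F(\zeta))=\rho(p,\zeta)\}
\]
are slices and form a partition of $\B^k$. If $m=k$ and $I(p)=\B^k$, then $F$ is an automorphism.
\end{lemma}

\begin{proof}
Normalize so that $p=0$ and $F(0)=0$, and put $T=d_0F$. Then $|F(\zeta)|\leq|\zeta|$ and $\|T\|\leq1$. Let $v$ be a unit vector such that either $|Tv|=1$, or $|F(tv)|=|t|$ for some $t\neq0$. By the one-variable Schwarz lemma, $\langle F(tv),u\rangle\equiv t$ for some unit vector $u$. Hence $F(tv)\equiv tu=tTv$. It follows that $I(0)=\B^k\cap\ker(\Id-T^*T)$, and that on this slice $F$ is the linear isometry $T$. This gives the last assertion, and shows that $F$ preserves $\rho$ on $I(p)$. So $p'\in I(p)$ implies $I(p)\subset I(p')$, and equality holds by symmetry.
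\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
If $\lambda$ has finite order, it has a fixed point. By (\ref{eq:ell}) this point is of the form $\ell(z)$, and the step vanishes at $z$. This justifies the opening remark of the theorem.

Write $\sigma=F\circ\ell$ as in Theorem B. By (\ref{eq:ell}), $\ell$ induces a bijection from the asymptotic classes onto $\cG(\lambda)$. So (b) says that $(F,\tau)$ is a canonical solution for the self-map $\lambda$. The iterates of $\lambda$ are distinct, $\B^m$ is simply connected, and the limit solution of $\lambda$ is $(\Id,\lambda)$. By Theorem \ref{thm:uniq}, (b) holds if and only if $F$ is biholomorphic, which is (a).

If (a) holds, so does (d), with $E=\B^q$. Assume (d). The slice $I=I(\ell(z))$ of Lemma \ref{lem:schwarz} contains $\ell(E)$, hence the generating slice $P$ that $\ell(E)$ spans. Since $F\circ\lambda=\tau\circ F$, the map $\lambda$ permutes the sets $I(p)$. As $P$ meets $\lambda(P)$, we get $\lambda(I)=I$. Therefore $I=\B^k$, and $F$ is an automorphism.
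\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pairs}]
Under $\zeta\mapsto(\zeta,1)$, the $\lambda$-invariant slices correspond to the $\Lambda$-invariant subspaces of $\C^{k+1}$ that meet $\B^k\times\{1\}$. By the Jordan form, $\mu$ is the least number of vectors that generate $\C^{k+1}$ under $\Lambda$. The $\mu$-tuples which fail to generate form a proper algebraic set, invariant under scaling of each vector. Since $\ell(\B^q)$ has interior points, the vectors $(\ell(z_j),1)$ generate for all $(z_1,\dots,z_\mu)$ outside a proper analytic set. For such a tuple take $E=\{\phi(z_1),z_1,\dots,z_\mu\}$. The slice spanned by $\ell(E)$ contains both $\ell(z_1)$ and $\lambda(\ell(z_1))$, so it is generating, and Theorem \ref{thm:ball} applies.

Conversely, the image under $\ell$ of a non-empty union of fewer than $\mu$ grand orbits lies in a proper $\lambda$-invariant slice $Q$. We may assume $0\in Q$. The orthogonal projection $\pi_Q$ sends each point to the unique $\rho$-nearest point of $Q$, so it commutes with $\lambda$. The solution $(\pi_Q\circ\ell,\lambda)$ gives equality in (\ref{eq:max}) for all pairs in $\ell^{-1}(Q)$. It is not equivalent to $(\ell,\lambda)$, because its rank is less than $k$. For the empty family, take $\sigma$ constant and $\tau=\Id$.
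\end{proof}

\section{The backward equation}\label{sec:back}

Theorem \ref{thm:uniq} also applies to the equation
\begin{equation}\label{eq:back}
\psi\circ\eta=\phi\circ\psi,\qquad \psi:Y\to\B^q\ \text{holomorphic},\quad\eta\in\Aut(Y),
\end{equation}
which was studied for the disk in \cite{PC00} and \cite{PC03}. Let $(w_n)$ be a backward orbit, $\phi(w_{n+1})=w_n$, with $\rho(w_n,w_{n+1})$ bounded. Let $\cB$ be the set of backward orbits $(v_n)$ with $\rho(v_n,w_n)$ bounded. The shift acts bijectively on $\cB$. We consider the solutions of (\ref{eq:back}) for which
\[
\Psi(y)=\bigl(\psi(\eta_{-n}(y))\bigr)_{n\geq0}
\]
belongs to $\cB$ for all $y\in Y$.

Arosio \cite[Part 2]{Ar} proved that there is one such solution $(\hat\psi,\hat\eta)$, defined on a ball, with two properties. First, $\hat\Psi$ is a bijection onto $\cB$. Second, every such solution satisfies $\psi=\hat\psi\circ F$ for a holomorphic map $F$ with $F\circ\eta=\hat\eta\circ F$.

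\begin{corollary}
Suppose that $\phi$ has no periodic point. Then $\Psi$ induces a bijection from $\cG(\eta)$ onto the set of shift orbits in $\cB$ if and only if $F$ is biholomorphic.
\end{corollary}

\begin{proof}
Since $\Psi=\hat\Psi\circ F$, the condition says that $(F,\hat\eta)$ is a canonical solution of (\ref{eq:forward}) for the self-map $\eta$, whose limit solution is $(\Id,\eta)$. The automorphism $\hat\eta$ has infinite order, for otherwise the image of $\hat\psi$ would consist of periodic points. Now apply Theorem \ref{thm:uniq}.
\end{proof}

\end{document}
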